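\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\G}{\mathbf{\Gamma}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Lt}{\otimes^{\mathbf L}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{\mathbf{R}Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Cone}{Cone}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{EX}[thm]{Example}

\begin{document}
\title[Truncations of reflexive complexes]{Truncations of Reflexive Complexes\\ and the Cotilting Theorem}
\author{Claude}
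\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider an adjoint pair of contravariant functors of finite cohomological dimension, with the acyclicity properties of a partial cotilting bimodule. Mantese and Tonolo proved a Cotilting Theorem for all the derived reflexive objects when both functors have dimension at most one. We prove that it is enough that one of them does. This is best possible: the theorem fails for a ring which is a cotilting bimodule of injective dimension two over itself. In arbitrary dimension we obtain a Cotilting Theorem with no vanishing conditions on the objects for several classes of pairs. These include the pairs given by faithfully balanced cotilting bimodules over left artinian rings, for which we determine all the bounded derived reflexive complexes.
\end{abstract}

\maketitle

\section*{Introduction}

A right adjoint pair $(\Phi,\Psi)$ of contravariant functors between abelian categories $\A$ and $\B$ induces an adjunction $(\R\Phi,\R\Psi)$ between the derived categories. A complex, or an object seen as a stalk complex, is \emph{$\D$-reflexive} if the derived unit is invertible on it. Suppose that $\Phi$ and $\Psi$ have finite cohomological dimensions $p$ and $q$, and satisfy the acyclicity hypothesis recalled in Section~1.

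For $p,q\leq 1$, Mantese and Tonolo \cite[Theorem~4.3, Corollary~4.4]{MT} proved that the $\D$-reflexive objects satisfy a Cotilting Theorem in the sense of Colby and Fuller \cite[Ch.~5]{CbF}. For $q=1<p$ they characterized the $\D$-reflexive objects of $\A$, but not those of $\B$ \cite[Theorem~5.2]{MT}. For general $p$ and $q$ their result \cite[Theorem~5.4]{MT}, which extends work of Miyashita \cite{M}, applies to the objects $A$ such that, for all $i\neq j$,
\[
(\mathrm{V}_1)\quad R^i\Psi R^j\Phi A=0,\qquad\qquad
(\mathrm{V}_2)\quad R^i\Phi R^j\Psi R^j\Phi A=0 .
\]
They isolated the property on which the one-dimensional theory rests, and called it \emph{Condition~II}: the cohomologies of a $\D$-reflexive complex are $\D$-reflexive. The later papers \cite{MT2,MM} rely on it, and deal with injective dimension one only.

Our aim is to find out how far Condition~II, and with it the Cotilting Theorem, extends. We prove it for bounded complexes, on both sides, in each of the following cases:
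\begin{enumerate}
\item[(a)] $\min(p,q)\leq 1$;
\item[(b)] $\R\Phi A$ is $\D$-reflexive for every object $A$;
\item[(c)] the pair is given by a faithfully balanced cotilting bimodule $_RU_S$ of any injective dimension, and $R$ is left artinian;
\item[(d)] the pair is given by a partial cotilting bimodule $_RU_S$ which is finitely generated on both sides, with $R=\End U_S$ left noetherian, $S$ right noetherian and $U_S$ pure-injective.
\end{enumerate}
In case (a) the Cotilting Theorem holds in its classical form on both sides (Theorem~\ref{thm:one}). In all four cases we characterize the $\D$-reflexive objects without assuming $(\mathrm V_1)$ or $(\mathrm V_2)$ (Theorem~\ref{thm:n}). No weaker hypothesis on $(p,q)$ can replace (a) (Corollary~\ref{cor:sharp}), and (c) is false for arbitrary rings, already for $U=R=S$ and $p=q=2$ (Theorem~\ref{thm:counter}).

In case (c) nothing is assumed about the size of $U$ or of $S$. We prove that $S$ is right coherent, that $U$ is finitely presented on both sides, and that over both rings the $\D$-reflexive modules are the finitely presented ones (Theorem~\ref{thm:artin}). In injective dimension one, the statement on $R$-modules is \cite[Corollary~3.7]{MT2}, and those on $S$ and $U$ can be found in \cite[\S\S2--3]{MM}. Finitely generated cotilting modules over Artin algebras are treated in \cite[Theorem~3.4]{MT}.

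The first section fixes the setting. In the second we show that the truncation $\sigma_{\leq s}X$ of a $\D$-reflexive complex $X$ is a direct summand of its bidual, and we deduce case (b). The third section is devoted to case (a), the fourth to the Cotilting Theorem in arbitrary dimension, and the fifth to cases (c) and (d). The sixth contains the counterexamples.

We use \cite{AF} for module theory, \cite[Ch.~7]{JL} for pure-injective modules and \cite{H} for derived categories. Results of \cite{MT} are numbered as in its arXiv version.

\section{Preliminaries}

Complexes are objects of the bounded derived categories, unless we say otherwise. We write $\D_{\leq s}$ and $\D_{\geq s}$ for the complexes with cohomology in degrees $\leq s$ and $\geq s$, and $\sigma_{\leq s}X\to X\to\sigma_{>s}X$ for the triangle of canonical truncations.

Let $\Phi:\A\to\B$ and $\Psi:\B\to\A$ be a right adjoint pair of additive contravariant functors, with units $\eta$ and $\xi$, whose derived functors exist as in \cite[\S1]{MT}. Put $R^i\Phi=H^i\R\Phi$. An object $L$ is \emph{$\Phi$-acyclic} if $R^i\Phi L=0$ for $i\neq0$, and \emph{$\Psi$-$\Phi$-acyclic} if moreover $\Phi L$ is $\Psi$-acyclic. Throughout the paper we assume:
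\begin{itemize}
\item every object of $\A$ is a quotient of a $\Psi$-$\Phi$-acyclic object, and every object of $\B$ is a quotient of a $\Phi$-$\Psi$-acyclic object;
\item the cohomological dimensions $p$ of $\Phi$ and $q$ of $\Psi$ are finite.
\end{itemize}
These hypotheses hold in the settings of \cite[\S4]{MT} and \cite[\S5]{MT}. They are symmetric, so each statement below has a twin in which $\Phi$ and $\Psi$ are exchanged. We set
\[m=\min(p,q),\qquad \G=\R\Psi\R\Phi,\qquad \G'=\R\Phi\R\Psi,\]
and denote by $\hat\eta:1\to\G$ and $\hat\xi:1\to\G'$ the units of the derived adjunction. The first three facts below are \cite[Propositions~1.6, 1.9, 2.3]{MT}, and the fourth is formal.
\begin{enumerate}
\item[(F1)] $\R\Phi(\D_{\leq s})\subseteq\D_{\geq -s}$ and $\R\Phi(\D_{\geq s})\subseteq\D_{\leq p-s}$. On $\A$ we have $R^0\Phi=\Phi$.
\item[(F2)] $\G(\D_{\leq s})\subseteq\D_{\leq s}$. Hence $H^0\G$ is right exact on $\A$, and $H^0\G X\cong H^0\G(H^0X)$ for $X\in\D_{\leq0}$.
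\item[(F3)] If $L$ is $\Psi$-$\Phi$-acyclic, then $\G L=\Psi\Phi L$ and $\hat\eta_L=\eta_L$.
\item[(F4)] The $\D$-reflexive complexes form triangulated subcategories closed under direct summands, and $\R\Phi$, $\R\Psi$ are inverse dualities between them. Every $\R\Psi Y$ is a direct summand of $\G\R\Psi Y$.
\end{enumerate}
If the cone of a map $F\to X$ lies in $\D_{\leq s}$, then by (F2) both $F\to X$ and $\G F\to\G X$ induce isomorphisms on $H^j$ for $j>s+1$. This gives:
\begin{enumerate}
\item[(F5)] If for every $s$ there is a map $F\to X$ with $F$ $\D$-reflexive and with cone in $\D_{\leq s}$, then $X$ is $\D$-reflexive.
\end{enumerate}

Let $\D_\A$ and $\D_\B$ be the classes of $\D$-reflexive objects. Put
\[\E^j_\Phi=\{A\in\D_\A: R^i\Phi A=0\text{ for } i\neq j\},\]
and define $\E^j_\Psi\subseteq\D_\B$ in the same way. On $\E^j_\Phi$ we have $R^j\Phi=\R\Phi[j]$. So by (F4) the functors $R^j\Phi$ and $R^j\Psi$ are inverse dualities between $\E^j_\Phi$ and $\E^j_\Psi$.

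\begin{de}
The pair $(\Phi,\Psi)$ satisfies \emph{Condition~II} if, both in $\D^b(\A)$ and in $\D^b(\B)$, every $\D$-reflexive complex $X$ has $\D$-reflexive cohomologies. Equivalently, all the truncations $\sigma_{\leq s}X$ are $\D$-reflexive.
\end{de}

\begin{lemma}\label{lem:wide}
Under Condition~II, the class $\D_\A$ is closed in $\A$ under kernels, cokernels, images and extensions, and $R^i\Phi(\D_\A)\subseteq\D_\B$ for all $i$.
\end{lemma}
\begin{proof}
The kernel and the cokernel of a morphism are the cohomologies of its cone. The rest follows from (F4).
\end{proof}

A module $U$ is \emph{partial cotilting} if it has finite injective dimension and $\Ext^i(U^I,U)=0$ for all $i>0$ and all sets $I$. It is \emph{cotilting} if, in addition, an injective cogenerator has a finite resolution by direct summands of powers of $U$. Cotilting modules are pure-injective \cite{St}. A bimodule $_RU_S$ is (partial) cotilting if it is so on both sides, and \emph{faithfully balanced} if the natural maps $R\to\End U_S$ and $S\to\End{}_RU$ are bijective. For a partial cotilting bimodule, the functors $\Phi=\Hom_R(-,U)$ and $\Psi=\Hom_S(-,U)$, on the categories of all left $R$-modules and all right $S$-modules, satisfy our hypotheses \cite[\S2]{MT}.

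\section{Reflexive complexes}

The results of this section hold for all $p$ and $q$. Both are consequences of (F2).

\begin{thm}\label{thm:retract}
Let $X\in\D^b(\A)$ be $\D$-reflexive and let $X'=\sigma_{\leq s}X$. Then $\hat\eta_{X'}$ is a split monomorphism. In particular $X'$ is $\D$-reflexive if and only if $\R\Phi X'$ is.
\end{thm}
\begin{proof}
Let $\iota:X'\to X$ be the canonical map. Composition with $\iota$ is a bijection $\Hom(Z,X')\to\Hom(Z,X)$ for every $Z\in\D_{\leq s}$. By (F2) we may take $Z=\G X'$, and we find $r:\G X'\to X'$ with $\iota r=\hat\eta_X^{-1}\G(\iota)$. Then
\[\iota\, r\,\hat\eta_{X'}=\hat\eta_X^{-1}\G(\iota)\hat\eta_{X'}=\iota ,\]
so $r\hat\eta_{X'}=1$. If $\R\Phi X'$ is $\D$-reflexive, then so are $\G X'$ and its summand $X'$. The converse is part of (F4).
\end{proof}

\begin{cor}\label{cor:idem}
If $\R\Phi A$ is $\D$-reflexive for every $A\in\A$, then Condition~II holds. This is the case if every object of $\B$ is a quotient of a $\Phi$-$\Psi$-acyclic object $L$ with $\xi_L$ invertible.
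\end{cor}
\begin{proof}
By induction on the number of non-zero cohomologies, $\R\Phi X$ is $\D$-reflexive for every complex $X$. Hence so is $\G X$, and by (F4) so is $\R\Psi Y$ for every $Y$. Now Theorem~\ref{thm:retract} applies on both sides. Under the last hypothesis, every object of $\B$ is $\D$-reflexive by (F3) and (F5), and therefore so is every complex over $\B$.
\end{proof}

On $\D$-reflexive objects only the smaller of the two dimensions is visible.

\begin{prop}\label{prop:dim}
If $A\in\D_\A$, then $R^i\Phi A=0$ for $i>m$.
\end{prop}
\begin{proof}
We must show that $Y=\R\Phi A$ lies in $\D_{\leq q}$. The map $\R\Psi\sigma_{>q}Y\to\R\Psi Y\cong A$ is zero, because its source lies in $\D_{\leq-1}$. Thus $\G'Y\to\G'\sigma_{>q}Y$ is zero. It follows that $Y\cong\G'Y$ is a summand of $\G'\sigma_{\leq q}Y$, which lies in $\D_{\leq q}$.
\end{proof}

\section{The case of one functor of dimension at most one}

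When $q\leq1$, Condition~II is known for complexes over $\B$ \cite[Corollary~3.6]{MT}. That argument uses the fact that $\G'$ lowers degrees by at most one, whereas (F1) only tells us that $\G$ lowers them by at most $p$. The next lemma lets us pass to complexes over $\A$.

\begin{lemma}\label{lem:image}
Assume $q\leq 1$. If $B\in\D_\B$, then $\Psi B\in\D_\A$.
\end{lemma}
\begin{proof}
Factor $\xi_B$ as an epimorphism $\pi:B\to B'$ followed by a monomorphism $\mu:B'\to\Phi\Psi B$. The map $\Psi\pi$ is monic, and $\Psi\pi\circ\Psi\mu=\Psi\xi_B$ is a split epimorphism. So $\Psi\pi$ is an isomorphism. By naturality $\xi_{B'}=\Phi\Psi\pi\circ\mu$, and hence $\xi_{B'}$ is monic.

Choose an epimorphism $L\to\Psi B$ with $L$ $\Psi$-$\Phi$-acyclic. Then $B'$ embeds in the $\Psi$-acyclic object $\Phi L$. Since $R^2\Psi(\Phi L/B')=0$, the object $B'$ is $\Psi$-acyclic. Therefore $\R\Phi(\Psi B')=\G'B'$, and this complex lies in $\D_{\leq0}$ by (F2). Thus $B'$ is $\Phi$-$\Psi$-acyclic and $\hat\xi_{B'}=\xi_{B'}$.

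Finally $\xi_{B'}\pi=H^0\G'(\pi)\circ H^0(\hat\xi_B)$ is an epimorphism, because $H^0\G'$ is right exact. So $B'$ is $\D$-reflexive, and so is $\Psi B\cong\R\Psi B'$.
\end{proof}

\begin{prop}\label{prop:one}
If $m\leq1$, then Condition~II holds.
\end{prop}
\begin{proof}
We may assume $q\leq1$. First let $Y\in\D^b(\B)$ be $\D$-reflexive, and put $Y'=\sigma_{\leq s}Y$. By (F1) we have $\G'\sigma_{>s}Y\in\D_{\geq s}$, so $H^j\G'Y'\to H^j\G'Y$ is monic for $j\leq s$. Its composite with $H^j(\hat\xi_{Y'})$ is an isomorphism, hence $H^j(\hat\xi_{Y'})$ is an isomorphism for $j\leq s$. For $j>s$ its source and target vanish. So $Y'$ is $\D$-reflexive.

Now let $X\in\D^b(\A)$ be $\D$-reflexive, say $X=\R\Psi Y$ with $Y$ $\D$-reflexive. Put $Z=\R\Psi\sigma_{\leq -s}Y$. By the first part $Z$ is $\D$-reflexive. It lies in $\D_{\geq s}$, and $H^sZ\cong\Psi(H^{-s}Y)$ is $\D$-reflexive by Lemma~\ref{lem:image}. Hence $\sigma_{>s}Z$ is $\D$-reflexive. In the triangle
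\[\R\Psi\sigma_{>-s}Y\to X\to Z\to(\R\Psi\sigma_{>-s}Y)[1]\]
the first term lies in $\D_{\leq s}$, because $q\leq1$. Thus $\sigma_{>s}X\cong\sigma_{>s}Z$, and $\sigma_{\leq s}X$ is $\D$-reflexive.
\end{proof}

\begin{thm}\label{thm:one}
Assume that at least one of $\Phi$ and $\Psi$ has cohomological dimension $\leq1$. Then the following statements, and their twins for $\B$, hold.
\begin{enumerate}
\item $\D_\A$ is an exact abelian subcategory of $\A$, closed under extensions.
\item An object $A\in\A$ is $\D$-reflexive if and only if $\Phi A$ and $R^1\Phi A$ are $\D$-reflexive and there is an exact sequence
\[0\to R^1\Psi R^1\Phi A\to A\stackrel{\eta_A}{\to}\Psi\Phi A\to0 .\]
On $\D_\A$ this sequence can be chosen natural in $A$.
\item For $A\in\D_\A$ we have $\Phi A\in\E^0_\Psi$, $R^1\Phi A\in\E^1_\Psi$, and $R^j\Phi A=0$ for $j>1$.
\item $(\E^1_\Phi,\E^0_\Phi)$ is a torsion pair in $\D_\A$. For $j=0,1$, the functors $R^j\Phi$ and $R^j\Psi$ are inverse dualities between $\E^j_\Phi$ and $\E^j_\Psi$.
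\end{enumerate}
\end{thm}
\begin{proof}
Proposition~\ref{prop:one} and Lemma~\ref{lem:wide} give (1) and the sufficiency in (2). Let $A\in\D_\A$ and $B_j=R^j\Phi A\in\D_\B$. By Proposition~\ref{prop:dim} and its twin, $B_j=0$ for $j>1$ and $R^i\Psi B_j=0$ for $i>1$. Applying $\R\Psi$ to the truncation triangle of $\R\Phi A$ we get a triangle
\[(\R\Psi B_1)[1]\to A\to\R\Psi B_0\to(\R\Psi B_1)[2].\]
Its cohomology sequence gives $\Psi B_1=0=R^1\Psi B_0$ and the natural sequence in (2). The second map is $\eta_A$ by \cite[Proposition~2.3]{MT}. This proves (2) and (3).

The end terms of the sequence lie in $\E^1_\Phi$ and $\E^0_\Phi$. For $T\in\E^1_\Phi$ and $F\in\E^0_\Phi$ we have $\Hom(T,F)\cong\Hom(T,\Psi\Phi F)\cong\Hom(\Phi F,\Phi T)=0$. This gives the torsion pair; the dualities were noted in Section~1.
\end{proof}

\section{The $n$-dimensional case}

We now show that Condition~II alone yields a Cotilting Theorem for all the $\D$-reflexive objects. For $A\in\A$ put $W_j=\R\Psi\sigma_{\geq j}\R\Phi A$, so that $W_0=\G A$. Let $F^jA$ be the image of $H^0W_j\to H^0W_0$, and let $G^jA=F^jA/F^{j+1}A$. The triangles
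\begin{equation}\label{eq:W}
W_{j+1}\to W_j\to\R\Psi(R^j\Phi A)[j]\to W_{j+1}[1]
\end{equation}
show that $G^jA$ is a functorial subquotient of $R^j\Psi R^j\Phi A$. These are the diagonal limit terms of the spectral sequence of \cite[\S5]{MT}. For $m\geq2$ they can be proper subquotients even over finite-dimensional algebras \cite[Example~5.1]{MT}.

\begin{thm}\label{thm:n}
Assume Condition~II, and let $A$ be any object of $\A$.
\begin{enumerate}
\item $\D_\A$ is an exact abelian subcategory of $\A$, closed under extensions. The functors $R^j\Phi$ send it to $\D_\B$, and vanish on it for $j>m$.
\item $A$ is $\D$-reflexive if and only if all the $R^j\Phi A$ are $\D$-reflexive and there is a filtration $0=A_{m+1}\leq A_m\leq\dots\leq A_0=A$ with $A_j/A_{j+1}\cong G^jA$.
\item $A$ has a filtration $0=A_{m+1}\leq\dots\leq A_0=A$ with $A_j/A_{j+1}\in\E^j_\Phi$ if and only if $A$ is $\D$-reflexive and satisfies $(\mathrm V_1)$. In that case $A_j/A_{j+1}\cong R^j\Psi R^j\Phi A\cong G^jA$, and $(\mathrm V_2)$ holds.
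\item Suppose that every object of $\D_\A$ is a quotient of a $\Psi$-$\Phi$-acyclic object $L$ with $\Phi L\in\D_\B$. Then $A$ is $\D$-reflexive if and only if there is an exact sequence $0\to E_m\to\dots\to E_0\to A\to0$ with all $E_i\in\E^0_\Phi$.
\end{enumerate}
\end{thm}
\begin{proof}
1. This is Lemma~\ref{lem:wide} together with Proposition~\ref{prop:dim}.

2. If $A$ is $\D$-reflexive, then $F^0A\cong A$, and by (1) we have $F^{m+1}A=0$ and $R^j\Phi A\in\D_\B$. Conversely, if all the $R^j\Phi A$ are $\D$-reflexive, then so are the complexes $W_j$. By Condition~II and (1), the objects $H^0W_j$, $F^jA$ and $G^jA$ lie in $\D_\A$. So does any iterated extension of the $G^jA$.

3. Let $A\in\D_\A$ satisfy $(\mathrm V_1)$. Then $R^j\Phi A\in\E^j_\Psi$ by (1). Hence $R^j\Psi R^j\Phi A\in\E^j_\Phi$, which gives $(\mathrm V_2)$. By descending induction on $j$, the triangles \eqref{eq:W} are short exact sequences in $\A$. So the $W_j$ form the required filtration, and $G^jA\cong R^j\Psi R^j\Phi A$.

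Conversely, let $C_j=A_j/A_{j+1}\in\E^j_\Phi$ for all $j$. Then $A\in\D_\A$, while $\R\Phi(A/A_j)\in\D_{\leq j-1}$ and $\R\Phi A_{j+1}\in\D_{\geq j+1}$. It follows that $R^j\Phi A\cong R^j\Phi A_j\cong R^j\Phi C_j$. Thus $\R\Psi R^j\Phi A\cong C_j[-j]$.

4. The sufficiency follows from (1). Let $A\in\D_\A$, and let $L\to A$ be an epimorphism as in the hypothesis. Then $\Phi L\in\E^0_\Psi$, so $\G L\in\E^0_\Phi$. By (F2) the map $\G L\to H^0\G A\cong A$ is an epimorphism, and its kernel lies in $\D_\A$. Repeat this $m$ times. The last kernel $K$ satisfies $R^i\Phi K\cong R^{i+m}\Phi A=0$ for $i>0$.
\end{proof}

\begin{rem}
Part (3) is the contravariant form of Tonolo's criterion for sequentially static modules \cite{T}. Part (4) should be compared with the results on generalized Gorenstein dimension in \cite[\S2]{MT1}. Other filtrations, for covariant tilting functors, are constructed in \cite{JMS,Lo,MPT}.

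The extra hypothesis of (4) clearly holds in case (b) of the Introduction. In cases (c) and (d) it holds on both sides, with $L$ free of finite rank, by the results of the next section.
\end{rem}

\section{Artinian and noetherian rings}

In this section $_RU_S$ is a partial cotilting bimodule such that \emph{$R=\End U_S$ and $U_S$ is pure-injective}. In particular $_RR$ is $\D$-reflexive.

A complex $X$ is \emph{pseudo-coherent} if for every $s$ there is a map from a perfect complex to $X$ with cone in $\D_{\leq s}$. Equivalently, $X$ has a bounded above resolution by finitely generated projective modules. Over a coherent ring, a bounded complex is pseudo-coherent if and only if its cohomologies are finitely presented. By (F5), pseudo-coherent complexes over $R$ are $\D$-reflexive.

Let $F$ be a bounded above complex of free modules with chosen bases. We call a subcomplex \emph{finite} if it is spanned by finitely many basis elements. Then $F$ is the directed union of its finite subcomplexes.

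\begin{lemma}\label{lem:compact}
Let $F$ be a bounded above complex of free right $S$-modules. A class in $H^j\Hom_S(F,U)$ which restricts to zero on every finite subcomplex is zero.
\end{lemma}
\begin{proof}
Let $z:F^{-j}\to U$ represent the class. We look for $w:F^{-j+1}\to U$ with $wd=z$. This is a system of $S$-linear equations in the values of $w$ on a basis, with one equation for each basis element of $F^{-j}$. Every finite subsystem has a solution. Since $U_S$ is algebraically compact, so has the whole system.
\end{proof}

The next lemma is a variant of Osofsky's principle that infinite direct sums are not reflexive; see \cite{MT2} for $1$-cotilting bimodules.

\begin{lemma}\label{lem:sum}
Let $X\in\D_{\leq0}$ be a $\D$-reflexive complex over $R$, and let $T\neq0$ be a finitely presented $R$-module. Then $T^{(\N)}$ is not a quotient of $H^0X$.
\end{lemma}
\begin{proof}
Consider the right exact functor $G=H^0\G$ on $R$-modules, and the natural map $g=H^0\hat\eta$. Since $g_R$ is bijective, so is $g_T$. By (F2) the map $g_{H^0X}$ is bijective, so $g$ is surjective on every quotient of $H^0X$.

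The projections induce a map $\theta_T:G(T^{(\N)})\to(GT)^\N\cong T^\N$, natural in $T$, and $\theta_T\circ g_{T^{(\N)}}$ is the inclusion. The map $\theta_R$ is the restriction $\Hom_S(U^\N,U)\to\Hom_S(U^{(\N)},U)$, which is surjective because $U^{(\N)}$ is pure in $U^\N$. Using an epimorphism $R^a\to T$ we see that $\theta_T$ is surjective. As $T^{(\N)}\neq T^\N$, the map $g_{T^{(\N)}}$ is not surjective.
\end{proof}

\begin{prop}\label{prop:Rside}
Assume that $R$ is left artinian, or that $R$ is left noetherian and $_RU$ is finitely generated. Then a bounded complex over $R$ is $\D$-reflexive if and only if its cohomologies are finitely generated.
\end{prop}
\begin{proof}
The sufficiency was noted above. By induction on the number of non-zero cohomologies, it remains to show that $M=H^0X$ is finitely generated whenever $X\in\D_{\leq0}$ is $\D$-reflexive.

Let $J$ be the Jacobson radical of $R$. The endomorphism ring of a pure-injective module is von Neumann regular modulo its radical \cite[Ch.~7]{JL}. Being left noetherian, $R/J$ is therefore semisimple. By Lemma~\ref{lem:sum} the module $M/JM$ has finite length. So $M=M_0+JM$ with $M_0$ finitely generated. If $R$ is left artinian, then $J$ is nilpotent and $M=M_0$.

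Suppose instead that $_RU$ is finitely generated. Choose a map $R^a\to X$ whose image on $H^0$ is $M_0$. Replacing $X$ by its cone, we may assume $M=JM$, and we have to prove $M=0$. By Nakayama's lemma, $M$ has no non-zero map to a noetherian module. Write $X\cong\Hom_S(F,U)$, where $F$ is a free resolution of $\R\Phi X$. For each finite subcomplex $F'$ the module $H^0\Hom_S(F',U)$ is noetherian, so every class in $M$ restricts to zero on $F'$. By Lemma~\ref{lem:compact}, $M=0$.
\end{proof}

Since cotilting modules are pure-injective, the following theorem applies to every faithfully balanced cotilting bimodule over a left artinian ring.

\begin{thm}\label{thm:artin}
Assume that $R$ is left artinian and $S=\End{}_RU$. Then:
\begin{enumerate}
\item $S$ is semiprimary and right coherent;
\item $U$ is finitely presented on both sides, and every power of $_RU$ is a direct summand of a direct sum of copies of $U$;
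\item a bounded complex, over $R$ or over $S$, is $\D$-reflexive if and only if its cohomologies are finitely presented.
\end{enumerate}
In particular Condition~II holds.
\end{thm}
\begin{proof}
Proposition~\ref{prop:Rside} gives (3) over $R$. The module $S_S$ is $\D$-reflexive, hence so is $_RU=\R\Psi S$. Thus $_RU$ has finite length, and $S$ is semiprimary \cite[\S29]{AF}.

\emph{Step 1: every $\D$-reflexive complex $Y$ over $S$ is pseudo-coherent.}
It is enough to show that $H^0Y$ is finitely generated when $Y\in\D_{\leq0}$. Indeed, the cone of a suitable map $S^a\to Y$ is then a $\D$-reflexive complex in $\D_{\leq-1}$, and we can iterate.

Represent $Y$ by a complex $F$ of free modules in degrees $\leq0$. For a finite subcomplex $F'$ the quotient $F/F'$ is $\D$-reflexive. So $Z(F')=\Hom_S(F/F',U)$ is $\D$-reflexive, lies in $\D_{\geq0}$, and has cohomologies of finite length. As $F''\supseteq F'$ varies, the images of $H^iZ(F'')\to H^iZ(F')$ form a downward directed family of submodules. Their intersection is zero by Lemma~\ref{lem:compact}, applied to $F/F'$. Hence one of them is zero. We can thus choose finite subcomplexes $0=F_0\subseteq F_1\subseteq\dots\subseteq F_{p+1}$ such that, with $Z_i=Z(F_i)$, the map $Z_{i+1}\to Z_i$ is zero on $H^i$.

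Then $\sigma_{\geq i}Z_{i+1}\to\sigma_{\geq i}Z_i$ vanishes on $H^i(Z_{i+1})[-i]$, so it factors through $\sigma_{\geq i+1}Z_{i+1}$. By induction on $i$, the map $Z_i\to Z_0$ factors through $\sigma_{\geq i}Z_i$. Take $i=p+1$ and apply $\R\Phi$. We find that $F\to F/F_{p+1}$ factors through $\R\Phi\sigma_{\geq p+1}Z_{p+1}\in\D_{\leq-1}$, and so it is zero on $H^0$. Therefore $H^0Y$ is a quotient of the finitely generated module $H^0F_{p+1}$.

\emph{Step 2: for every set $I$, the left $S$-module $L=S^I$ has flat dimension $\leq p$.}
For pseudo-coherent $Y$ we have
\begin{equation}\label{eq:prod}
H^j(Y\Lt_SL)\cong(H^jY)^I .
\end{equation}
Let $N$ be a right $S$-module, let $F'$ be a finite subcomplex of a free resolution of $N$, and let $Z=\R\Psi F'$. The truncations of $Z$ have finitely generated cohomologies, so they are $\D$-reflexive. In the triangle
\[\R\Phi\sigma_{>p}Z\to F'\to\R\Phi\sigma_{\leq p}Z\to(\R\Phi\sigma_{>p}Z)[1]\]
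the first term lies in $\D_{\leq-1}$. Hence $F'\to N$ factors through the third term, which lies in $\D_{\geq-p}$ and is pseudo-coherent by Step~1. By \eqref{eq:prod}, the map $H^{-p-1}(F'\otimes_SL)\to\Tor^S_{p+1}(N,L)$ is zero. Passing to the direct limit over $F'$ gives $\Tor_{p+1}^S(N,L)=0$.

\emph{Step 3: $L$ is projective.}
As $S$ is semiprimary, Step~2 shows that $L$ has a minimal projective resolution $P$ of finite length $d$. The module $U_S=\R\Phi R$ is pseudo-coherent by Step~1. By \eqref{eq:prod}, the complex $U\otimes_SP$ is a resolution of the $R$-module $U\otimes_SL\cong U^I$, and its terms are $\Phi$-acyclic. Since $\Hom_S(P,S)\cong\Hom_R(U\otimes_SP,U)$, we get
\[\Ext^j_S(L,S)\cong\Ext^j_R(U^I,U)=0\qquad\text{for } j>0 .\]
If $d>0$, then every map $P_d\to S$ extends to $P_{d-1}$, and by minimality it takes values in the radical of $S$. This is impossible for a non-zero projective module $P_d$. So $d=0$.

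By Chase's theorem \cite{Ch}, a ring is right coherent when all the powers of its left regular module are flat. This proves (1). Part (3) over $S$ follows from Step~1 and (F5). Part (2) follows from (3) and the isomorphism $U^I\cong U\otimes_SL$.
\end{proof}

For finitely generated bimodules, balance on one side is enough. If $R$ and $S$ are module-finite algebras over a complete noetherian local ring acting centrally on $U$, then $U$ is a Matlis dual, and its pure-injectivity is automatic.

\begin{thm}\label{thm:noeth}
Assume that $R$ is left noetherian, $S$ is right noetherian, and $U$ is finitely generated on both sides. Then all $\D$-reflexive modules are finitely generated, and Condition~II holds.
\end{thm}
\begin{proof}
Over $R$ apply Proposition~\ref{prop:Rside}. Both $\R\Phi$ and $\R\Psi$ preserve finite generation of cohomologies. So a $\D$-reflexive complex $Y\cong\R\Phi\R\Psi Y$ over $S$ has finitely generated cohomologies, and the same is true of $\R\Psi\sigma_{\leq s}Y$. The latter complex is then $\D$-reflexive by Proposition~\ref{prop:Rside}. By the twin of Theorem~\ref{thm:retract}, so is $\sigma_{\leq s}Y$.
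\end{proof}

\begin{rem}
In \cite[Example~3.3]{MT}, Condition~II is said to fail for a finite-dimensional partial cotilting bimodule with $S=\End{}_\Lambda U$. This would contradict the twin of Theorem~\ref{thm:noeth}. However, the module $U$ used there is not partial cotilting. It has the summands $P(2)/K$ and $P(5)=\begin{smallmatrix}5\\3\end{smallmatrix}$, where $K=\begin{smallmatrix}3\\4\end{smallmatrix}$. Since $\Hom(K,P(5))\neq0=\Hom(P(2),P(5))$, we have $\Ext^1_\Lambda(U,U)\neq0$.
\end{rem}

\section{Counterexamples in dimension two}

Let $k$ be a field, $O=k[[x]]$ and $Q=k((x))$. Let $\Lambda\subseteq\Sigma$ be the rings of upper triangular $2\times2$ matrices over $O$ and over $Q$, and let $\Sigma^*=\Hom_Q(\Sigma,Q)$. For a right $\Sigma$-module $M$ and a left $\Sigma$-module $N$ consider the ring
\[R(M,N)=\begin{pmatrix}k&M&M\otimes_\Lambda N\\0&\Lambda&N\\0&0&k\end{pmatrix}.\]
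The use of infinite-dimensional triangular algebras as cotilting bimodules over themselves goes back to D'Este, in injective dimension one; see \cite{DE}.

\begin{thm}\label{thm:counter}
Let $R=R(\Sigma^*,\Sigma)$. Then $_RR_R$ is a faithfully balanced cotilting bimodule, of injective dimension two on both sides. There is a cyclic $\D$-reflexive right $R$-module $B$ such that $\Hom_R(B,R)$ is not $\D$-reflexive.
\end{thm}
\begin{proof}
The ring $\Lambda$ has an $O$-linear anti-automorphism, so $R(\Sigma^*,\Sigma)^{\mathrm{op}}\cong R(\Sigma,\Sigma^*)$. In Steps 1--4 we therefore let $R=R(M,N)$ be either of these two rings, and we work with left modules.

A $\Lambda$-module $Z$ is an $O$-linear map $Z'\to Z''$, and $\RHom_\Lambda(Z,T)[1]$ is the cone of
\[\RHom_O(Z',T')\oplus\RHom_O(Z'',T'')\to\RHom_O(Z',T'').\]
Since $O$ is a complete discrete valuation ring, $\Ext^1_O(-,O\oplus Q)$ vanishes on torsion-free modules, and $\RHom_O(Q,O)=0$. The ring $\Sigma$ is a hereditary central localization of $\Lambda$. Over $\Sigma$ the module $N$ is projective or injective, and one of $M$ and $N$ is projective. These facts give:
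\begin{enumerate}
\item[(i)] $\Lambda$ has global dimension $\leq2$, and $\Ext^2_\Lambda(Z,\Lambda\oplus N)=0$ if $Z$ is $O$-torsion-free;
\item[(ii)] $\Ext^j_\Lambda(N\oplus\Lambda^I,\Lambda\oplus N)=0$ for $j>0$ and all $I$ (note that $\Lambda^I=\Lambda\otimes_OO^I$);
\item[(iii)] $M_\Lambda$ has flat dimension $\leq1$, and $\Tor_1^\Lambda(M,N)=0$.
\end{enumerate}

A left $R$-module is a triple $X=(X_1,X_2,X_3)$ with maps $N\otimes_kX_3\to X_2$ and $M\otimes_\Lambda X_2\to X_1$. The module $_RR$ is the direct sum of
\[P_1=(k,0,0),\qquad P_2=(M,\Lambda,0),\qquad P_3=(M\otimes_\Lambda N,N,k).\]
Let $\bar R=k\times\Lambda\times k$. The kernel of $R\to\bar R$ is $(M\oplus N)\otimes_{\bar R}R$, and by (iii) this is also the derived tensor product. Hence, for any complex $X$, possibly unbounded, the components of $\bar R\Lt_RX$ are
\[c_1X=\Cone(M\Lt_\Lambda X_2\to X_1),\quad c_2X=\Cone(N\otimes_kX_3\to X_2),\quad c_3X=X_3 .\]
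So for every $\bar R$-module $T$ we have
\begin{equation}\label{eq:c}
\RHom_R(X,T)\cong\Hom_k(c_1X,T_1)\oplus\RHom_\Lambda(c_2X,T_2)\oplus\Hom_k(c_3X,T_3).
\end{equation}
Moreover $_RR$ has a finite filtration whose factors are $\bar R$-modules $T$ with $T_2\in\{0,\Lambda,N\}$.

\emph{Step 1: $_RR$ has injective dimension $\leq2$.}
Let $X$ be a module. By (iii) we have $c_1X\in\D_{\geq-2}$. Also $c_2X\in\D_{\geq-1}$, and $H^{-1}c_2X$ is $O$-torsion-free. Now (i) and \eqref{eq:c} give $\Ext^3_R(X,R)=0$.

\emph{Step 2: $\Ext^j_R(R^I,R)=0$ for $j>0$.}
The module $P_1^I$ is projective. For $P_2^I$ we have $c_2=\Lambda^I$ and $c_3=0$. The complex $c_1$ is concentrated in degree zero, because $\Lambda^I$ is flat and $M\otimes_OO^I\to M^I$ is injective. So (ii) and \eqref{eq:c} apply.

To treat $P_3^I$, write $Q^I=(Q\otimes_kk^I)\oplus W$ as a $Q$-vector space, and put $\widetilde N=(M\otimes_\Lambda N,N,0)$. Since $M$ and $N$ are finite-dimensional over $Q$,
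\[P_3^I\cong(P_3\otimes_kk^I)\oplus(\widetilde N\otimes_QW).\]
The first summand is projective. For the second, $c_1\widetilde N=0=c_3\widetilde N$ and $c_2\widetilde N=N$, so (ii) applies again. Observe that $W\neq0$ for $I=\N$, as the sequence $(x^n)_n$ does not lie in $Q\otimes_kk^\N$. Thus $\widetilde N$ is a direct summand of $R^\N$.

\emph{Step 3: a possibly unbounded complex $X$ with $\RHom_R(X,R)=0$ is exact.}
The functor $\RHom_R(X,-)$ vanishes on $P_1$, $P_2$, $P_3$ and $\widetilde N$. Using $P_1$ we get $c_1X=0$. Using $P_2$ and $\widetilde N$ we then get $\RHom_\Lambda(c_2X,\Lambda\oplus N)=0$. Both $\Hom_k(\Lambda/x\Lambda,k)$ and $\Sigma^*$ have finite resolutions by summands of finite sums of copies of $\Lambda\oplus N$. So $\RHom_\Lambda(c_2X,-)$ vanishes on them, that is,
\[(\Lambda/x\Lambda)\Lt_\Lambda c_2X=0\qquad\text{and}\qquad \Sigma\otimes_\Lambda c_2X=0 .\]
The first equality says that $x$ acts bijectively on the cohomologies of $c_2X$, and the second that they are torsion. Hence $c_2X=0$. Using $P_3$ we get $c_3X=0$. It follows in turn that $X_3$, $X_2$ and $X_1$ are exact.

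\emph{Step 4: $_RR$ is cotilting.}
Let ${}^\perp R$ be the class of modules $Z$ with $\Ext^j_R(Z,R)=0$ for all $j>0$. By Bazzoni's characterization of $2$-cotilting modules \cite{Ba}, it is enough to prove that $Z\in{}^\perp R$ if and only if there is an exact sequence $0\to Z\to R^{I_0}\to R^{I_1}$. The sufficiency follows from Steps 1 and 2 by dimension shifting.

Let $Z=Z_0\in{}^\perp R$. Put $I_i=\Hom_R(Z_i,R)$, and let $Z_{i+1}$ be the cokernel of the evaluation map $Z_i\to R^{I_i}$. We obtain a complex
\[C:\quad 0\to Z\to R^{I_0}\to R^{I_1}\to\cdots\]
such that $\Hom_R(C,R)$ is exact. Its terms lie in ${}^\perp R$, and $_RR$ has finite injective dimension. So $\RHom_R(C,R)\cong\Hom_R(C,R)$ by \cite[Corollary~I.5.3]{H}, and $C$ is exact by Step~3.

\emph{Step 5: the module $B$.}
Now take $M=\Sigma^*$ and $N=\Sigma$. Let $e=e_{11}$, $f=e_{22}$ and $a=e_{12}$ be the matrix units of $\Lambda\subseteq R$. Left multiplication by $a$ is injective on $f\Lambda$ and on $f\Sigma$, so it is a monomorphism $fR\to eR$. Its cokernel $B$ is $\D$-reflexive by (F4).

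The module $\Hom_R(B,R)$ is the kernel of right multiplication by $a$, from $Re=(Me,\Lambda e,0)$ to $Rf=(Mf,\Lambda f,0)$. This map is injective on $\Lambda e$. On $Me$ it is the $Q$-dual of the injection $f\Sigma\to e\Sigma$, whose cokernel has dimension one. Hence $\Hom_R(B,R)\cong(Q,0,0)$ is a direct sum of infinitely many copies of $P_1$. The cotilting module $R_R$ is pure-injective, so by Lemma~\ref{lem:sum} this sum is not $\D$-reflexive. Finally, both injective dimensions equal two by Proposition~\ref{prop:one}.
\end{proof}

\begin{cor}\label{cor:sharp}
For integers $p,q\geq0$ the following are equivalent:
\begin{enumerate}
\item every pair of dimensions $(p,q)$ satisfies Condition~II;
\item every pair of dimensions $(p,q)$ satisfies $\Psi(\D_\B)\subseteq\D_\A$;
\item $\min(p,q)\leq1$.
\end{enumerate}
\end{cor}
\begin{proof}
We have proved (3)$\Rightarrow$(1)$\Rightarrow$(2). Let $p,q\geq2$. Consider the $k$-algebra with radical square zero whose quiver is linearly oriented with $p+1$ vertices. Its simple projective module, with $k$ acting on the other side, is a partial cotilting bimodule of dimensions $(p,0)$. In the same way we get one of dimensions $(0,q)$. The product of these two with the bimodule of Theorem~\ref{thm:counter} has dimensions $(p,q)$ and violates (2).
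\end{proof}

The last example shows that Condition~II cannot be omitted from Theorem~\ref{thm:n}(3). In other words, for a general pair, hypothesis $(\mathrm V_2)$ is needed in \cite[Theorem~5.4]{MT}.

\begin{EX}
Let $H$ be the path algebra of $1\to2\to3\to4$, and denote by $[i,j]$ the indecomposable module with top $i$ and socle $j$. Put
\[V=[1,4]\oplus[1,1]\oplus[3,4]\oplus[2,3],\qquad K=[2,4],\]
and write $\Delta$ for both functors $\Hom(-,V)$ between the finite-dimensional modules over $H$ and over $\End V$. The summands of $V$ are $\Delta$-reflexive. The sequence
\[0\to K\to[1,4]\oplus[2,3]\to[1,3]\to0\]
stays exact under $\Delta$, and $V$ does not cogenerate $[1,3]$. Applying $\Delta$ twice, we see that $K$ is not $\Delta$-reflexive.

Let $\B$ and $\A$ be the categories of finitely presented contravariant functors on the finite-dimensional modules over $H$ and over $\End V$, respectively. They are abelian of global dimension $\leq2$, and their projectives are the representable functors $h_X$ \cite{Au}. The rule $h_X\mapsto h_{\Delta X}$ extends to left exact functors $\Psi$ and $\Phi$, and the adjunction of the functors $\Delta$ extends with it. Projectives are sent to projectives, so our standing hypotheses hold.

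The complex $Y=(h_{[3,4]}\to h_{[1,4]}\to h_{[1,1]})$, placed in degrees $0,1,2$, is $\D$-reflexive. Its non-zero cohomologies $B_1$ and $B_2$ have the resolutions
\[0\to h_{[3,4]}\to h_K\to B_1\to0,\qquad 0\to h_K\to h_{[1,4]}\to h_{[1,1]}\to B_2\to0 .\]
Since $\Delta$ is left exact and $\Delta[2,2]=0$, the complex $\R\Psi B_j$ is concentrated in degree $j$. Therefore $A=\R\Psi Y$ is a $\D$-reflexive object of $\A$ which satisfies $(\mathrm V_1)$. But $R^1\Phi A\cong B_1$ is not $\D$-reflexive, because $h_K$ is not.
\end{EX}

\end{document}
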